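\documentclass[aip,pop]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\av#1{\langle #1\rangle}
\def\cA{{\cal A}}
\def\rd{{\rm d}}
\def\ev{{\rm e}}
\def\RR{\mathbb{R}}
\def\Ub{\overline{U}_{21}}
\def\Res{\mathop{\rm Res}}
\def\sa{\mathsf{a}}
\def\sB{\mathsf{b}}

\begin{document}

\title{Classification of the Hamiltonian fluid closures of the 1.5D Vlasov--Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Jacobi identity, without any ansatz, for the fluid reduction of the 1.5D Vlasov--Maxwell equations that retains the density, the momenta and the pressure tensor. Near a generic state, every Hamiltonian closure belongs to one of three explicit families. One of them was found by Chandre and Shadwick, and the other two make up the case they left open. We deduce the list of all strongly hyperbolic Hamiltonian closures, and we show that no Hamiltonian closure is independent of the vector potential. The nondegenerate closures are also classified at every higher order. One of the hyperbolic models has exactly the Weibel-unstable band of a bi-Maxwellian plasma.
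\end{abstract}

\maketitle

\section{Introduction}

With one space coordinate $z$ and two momenta, the Vlasov--Maxwell equations already describe electromagnetic waves and the instabilities driven by temperature anisotropy. We take particles of mass $m$ and charge $q$ in a vector potential ${\bf A}=(A_x,A_z)$, with $B_y=\partial_zA_x$. The canonical momenta are denoted $u=p_x+qA_x/c$ and $p=p_z+qA_z/c$. The distribution $f(z,u,p,t)$ and the fields obey
\begin{gather*}
\partial_tf=\partial_z{\cal K}\,\partial_pf-\partial_p{\cal K}\,\partial_zf,\qquad
{\cal K}=\frac{(u-qA_x/c)^2+(p-qA_z/c)^2}{2m},\\
\partial_t{\bf A}=-c{\bf E},\qquad \partial_tE_x=-c\,\partial_zB_y-4\pi j_x,\qquad \partial_tE_z=-4\pi j_z,
\end{gather*}
where ${\bf j}=q\int\rd u\,\rd p\,f\,(\partial_u{\cal K},\partial_p{\cal K})$.

A fluid model for the six moments of order at most two needs a prescription for the four moments of order three. Most prescriptions destroy the Hamiltonian structure, including a vanishing heat flux~\cite{GC12}. Chandre and Shadwick~\cite{CS21} found a family that preserves it, labeled by a constant $\alpha$ and a function $\Phi$. Their analysis splits according to whether a combination $\Ub$ of third-order moments vanishes. For $\Ub=0$ they reach their family under simplifying assumptions. For $\Ub\neq0$ they exclude the closures with a particular Casimir invariant and leave the general question open.

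Much more is known with a single momentum. The Jacobi identity has been analyzed for three and four fields~\cite{P14,P15,CS22}, and waterbags give closures with any number of fields~\cite{P15wb}. Oufar and Chandre~\cite{OC26} used the flat coordinates of Dubrovin and Novikov~\cite{DN83} to bring the known closures to a common polynomial form. In any dimension, Burby~\cite{Burby23} built Hamiltonian models of arbitrary order from derivatives of Dirac distributions and an auxiliary potential. In 1.5D, the conservation of $u$ underlies the multi-stream models~\cite{I11,G17}. These works do not determine the set of 1.5D closures.

In this article we determine that set. The closures with $\Ub=0$ turn out to be exactly those of Ref.~\onlinecite{CS21}. Closures with $\Ub\neq0$ exist, and they form two families. The first is polynomial in suitable variables and has up to seven parameters. The second consists of envelopes of the first and can contain an arbitrary function. All the strongly hyperbolic closures lie in the polynomial family, hence in the case left open.

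Section~\ref{sec:ham} recalls the kinetic bracket. In Sec.~\ref{sec:red} we turn the Jacobi identity into an algebraic condition and solve it. In Sec.~\ref{sec:mod} we state the resulting classification, select the hyperbolic models, and linearize one of them.

\section{Hamiltonian structure of the kinetic model}
\label{sec:ham}

The kinetic equations read $\dot F=\{F,H\}$, with $H=\int\rd z\,\rd u\,\rd p\,f{\cal K}+\int\rd z\,({\bf E}^2+B_y^2)/8\pi$ and~\cite{M80,MW82,CS21}
\begin{equation}
\{F,G\}=\int\rd z\,\rd u\,\rd p\,f\left(\partial_zF_f\,\partial_pG_f-\partial_pF_f\,\partial_zG_f\right)+4\pi c\int\rd z\left(F_{\bf E}\cdot G_{\bf A}-F_{\bf A}\cdot G_{\bf E}\right),
\label{eq:kin}
\end{equation}
where subscripts denote functional derivatives. The particle and field parts are decoupled, and $u$ enters the bracket only as a parameter.

\section{Hamiltonian fluid closures}
\label{sec:red}

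Let $R=\RR[u,p]$, let $R_n$ be the polynomials of degree at most $n$, and write $\av\theta=\int\rd u\,\rd p\,\theta f$. A \emph{state} is a value of the six moments $\av\theta$, $\theta\in R_2$. Equivalent variables are $\rho=\av1$, $\Pi_x=\av u/\rho$, $\Pi_z=\av p/\rho$ and
$$
S_{nk}=\rho^{-k-1}\av{(u-\Pi_x)^n(p-\Pi_z)^k}
$$
for $n+k=2$. We only consider states with positive density and positive definite pressure tensor, that is,
\begin{equation}
\av{\theta^2}>0\quad\text{for all nonzero }\theta\in R_1.\label{eq:pos}
\end{equation}
A \emph{closure} extends $\av\cdot$ linearly to $R_3$, smoothly over an open set of states.

The ranks and root multiplicities met below are locally constant on an open dense set, where the roots are smooth functions. When solving the Jacobi identity we work near a point of this set, and we call such a point \emph{generic}.

\subsection{The reduced bracket}

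For $\varphi,\psi\in R_2$ and test functions $\zeta_1(z),\zeta_2(z)$, Eq.~(\ref{eq:kin}) gives
\begin{equation}
\Big\{\int\zeta_1\av\varphi,\int\zeta_2\av\psi\Big\}
=\int\zeta_1'\zeta_2\av{\varphi\psi_p}-\zeta_1\zeta_2'\av{\varphi_p\psi}
=\int\zeta_1'\zeta_2\,g(\varphi,\psi)+\zeta_1\zeta_2\,\partial_z\av{\varphi_p\psi},
\label{eq:br}
\end{equation}
where $\varphi_p=\partial\varphi/\partial p$ and
$$
\tau(\theta)=\av{\theta_p}\quad(\theta\in R_4),\qquad g(\varphi,\psi)=\tau(\varphi\psi).
$$
This is the bracket of Ref.~\onlinecite{CS21}, written with uncentered moments. By definition,
\begin{equation}
\tau(u^n)=0,\qquad 0\le n\le4.\label{eq:iso}
\end{equation}

Nothing is gained by letting the closure depend on the fields at fixed canonical moments. The functionals linear in ${\bf E}$ and ${\bf A}$ commute with the retained moments and generate arbitrary shifts of the fields. The Jacobi identity forces Eq.~(\ref{eq:br}), and hence $g$, to be invariant under these shifts, and $g$ contains all the third-order moments. A closure is therefore Hamiltonian exactly when it is independent of the fields and Eq.~(\ref{eq:br}) satisfies the Jacobi identity.

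Let $\Omega(u)$ be the monic quadratic with $\av\Omega=\av{u\Omega}=0$. By Eq.~(\ref{eq:pos}) it has two distinct real roots. The quantity used in Ref.~\onlinecite{CS21} is
$$
\Ub=2(S_{20}S_{21}-S_{11}S_{30})=2S_{20}\av{p\Omega}/\rho^2.
$$
The form $g$ is nondegenerate on the span of $1,u,p,up$. The polynomial $\Omega$ is orthogonal to this span and to itself, and $g(\Omega,p^2)=2\av{p\Omega}$. Thus $g$ is nondegenerate if $\Ub\ne0$. If $\Ub=0$, its kernel contains $\Omega$ and has dimension at most two.

\subsection{Algebraic form of the Jacobi identity}
\label{sec:jac}

At a given state, each $\theta\in R_3$ determines a unique $[\theta]\in R_2$ with $\rd\av\theta=\rd\av{[\theta]}$. In the notation $\rd\av\cdot$, the coefficients of the polynomial are always held fixed. For $\ell\in R_1$ we define the operator $\hat\ell\varphi=[\ell\varphi]$ on $R_2$.

It suffices to test the Jacobi identity on linear functionals, since second functional derivatives cancel by antisymmetry~\cite{M82}. Let $F_i=\int\zeta_i\av{\varphi_i}$ and $L_i=\widehat{\partial_p\varphi_i}$. Equation~(\ref{eq:br}) gives $\{\av\theta,F_3\}=-\zeta_3X(L_3\theta)-\zeta_3'g(\theta,\varphi_3)$, where $X(\theta)=\partial_z\av\theta$. Applying this to $\{F_1,F_2\}$ and summing over cyclic permutations, we find
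$$
-\sum_{\rm cyc}\{\{F_1,F_2\},F_3\}=\sum_{\rm cyc}\int\zeta_1'\zeta_2\zeta_3\,X\big((L_3L_2-L_2L_3)\varphi_1\big)+\zeta_1'\zeta_2\zeta_3'\big(g(L_2\varphi_1,\varphi_3)-g(\varphi_1,L_2\varphi_3)\big).
$$
Suppose that this vanishes. A uniform state, with $\zeta_2=1$ on the other two supports, shows that $L_2$ is symmetric for $g$. Taking $\zeta_2=\zeta_3=1$ on the support of $\zeta_1$ then shows that $X((L_3L_2-L_2L_3)\varphi_1)$ is independent of $z$. A profile can be flat at one point and have any slope at another, so the commutator vanishes. The converse is immediate.

Hence \emph{the closure is Hamiltonian if and only if $\hat u$ and $\hat p$ commute and are symmetric for $g$}. This condition involves only the values and first derivatives of the closure.

As is standard in computational algebra~\cite{Mou99}, commuting operators define an ideal $I=\{\theta\in R:\theta(\hat u,\hat p)1=0\}$ with $R=R_2\oplus I$. The condition is then equivalent to the existence, at each state, of an ideal $I$ of codimension six such that
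\begin{equation}
\rd\av\theta=0\ \text{ on }I\cap R_3,\qquad\tau=0\ \text{ on }I\cap R_4.\label{eq:J}
\end{equation}
Indeed, symmetry gives $\tau(\varphi\psi)=g(1,\varphi(\hat u,\hat p)\psi)$, which is the second property. Conversely, the first property implies $I\cap R_2=0$, so $\hat u,\hat p$ are the multiplications in $R/I$, and the second makes them symmetric.

We write $\cA=R/I\simeq R_2$. The class of a cubic $\theta$ is identified with $\rd\av\theta$, and $\tau$ descends to $\cA$.

\subsection{Three families of solutions}
\label{sec:fam}

Each family is given parametrically by six variables. It defines a closure wherever the retained moments are local coordinates and Eq.~(\ref{eq:pos}) holds.

\emph{Family A --} Fix a six-dimensional Frobenius algebra, that is, a real commutative associative unital algebra $\cA$ with a linear form $\tau$ such that $\tau(\varphi\psi)$ is nondegenerate. Fix $u\in\cA$ satisfying Eq.~(\ref{eq:iso}). The variable is $p\in\cA$, and
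\begin{equation}
\av{u^np^k}=\frac{\tau(u^np^{k+1})}{k+1}.\label{eq:A}
\end{equation}
Then $\rd\av\theta=\tau(\theta(u,p)\,\rd p)$, and Eq.~(\ref{eq:iso}) gives $\av{\theta_p}=\tau(\theta(u,p))$ on $R_4$. So the kernel of $\theta\mapsto\theta(u,p)$ satisfies Eq.~(\ref{eq:J}). The use of Frobenius algebras for hydrodynamic brackets goes back to Ref.~\onlinecite{BN85}.

\emph{Family B --} Fix $\alpha$ and a function $\Phi$. The variables are $\rho_1,v_1,M,\rho_2,u_2,v_2$, and
\begin{equation}
\av\theta=\Big(\rho_1\theta+\frac M2\theta_{pp}+\frac Q6\theta_{ppp}\Big)(\alpha,v_1)+\rho_2\,\theta(u_2,v_2),\qquad Q=M^{4/3}\Phi(M^{1/3}/\rho_1).\label{eq:B}
\end{equation}
Here $\rho_1=\rho S_{20}/((\Pi_x-\alpha)^2+S_{20})$ and $M=\rho^3(S_{02}-S_{11}^2/S_{20})$. This is the closure of Ref.~\onlinecite{CS21}, rewritten as a warm stream at $u=\alpha$ plus a cold fluid.

To check Eq.~(\ref{eq:J}), put $l=p-v_1$ and $\gamma=l^3-Q_Ml^2-3Ml/\rho_1-Q_{\rho_1}$. For the warm stream, $\rd\av\gamma=0$, $\tau(\gamma)=0$ and $\tau(l\gamma)=4Q-3MQ_M-\rho_1Q_{\rho_1}=0$. Hence we can take
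\begin{equation}
I=(u-\alpha,\gamma)\cap(u-u_2,p-v_2)^2.\label{eq:IB}
\end{equation}

\emph{Family C --} Fix a monic polynomial $\chi_0$ of degree $j\in\{1,2\}$ and a Frobenius form $\tau_0$ on $\cA_0=\RR[u]/(\chi_0)$. Fix also a curve $\xi\mapsto\chi_\xi$ of monic polynomials of degree $3-j$, coprime to $\chi_0$. The variables are $\xi$, an affine function $y(u)$, an element $p_0\in\cA_0$, and a linear form $\mu$ on $\RR[u]/(\chi_\xi)$:
\begin{equation}
\av\theta=\tau_0\Big(\int_{y(u)}^{p_0}\theta(u,s)\,\rd s\Big)+\mu\big(\theta(u,y(u))\big).\label{eq:C}
\end{equation}
For real simple roots, this describes $j$ waterbags and $3-j$ cold streams. The cold streams and one edge of each bag lie on the line $p=y(u)$.

We show that this closure is an envelope of closures of type A. Write $\tau_0(\theta)=\Res(\beta\theta/\chi_0)$, where $\Res$ is the sum of the finite residues and $\beta$ is invertible modulo $\chi_0$. Put $\chi_2=\chi_0\chi_\xi$. The cubics $h$ with $\chi_\xi\,|\,h$ and $\beta h\chi_\xi\equiv1$ modulo $\chi_0$ are $h=h_0+t\chi_2$, with $t\ne0$ and $h_0\ne0$ of degree at most two. Each defines data of type A by
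$$
\cA=\RR[u]/(h\chi_2)=\cA_0\times\RR[u]/(h\chi_\xi),\qquad\tau(\theta)=\Res\frac{\theta}{h\chi_2}.
$$
Take $p=y+hr$, with $r\in\RR[u]/(\chi_2)$. Since $(hr)^2=0$ in the second factor, Eq.~(\ref{eq:A}) becomes Eq.~(\ref{eq:C}) at fixed $\xi$, and $r\mapsto(p_0,\mu)$ is bijective. The two models thus share five tangent directions.

The sixth direction of Eq.~(\ref{eq:C}) is $\theta\mapsto\dot\mu(\theta(u,y(u)))$, with $\dot\mu=\partial_\xi\mu$. If $\dot\mu(h)=0$, it is a linear form on $\cA$, hence tangent to the model of type A. Such an $h$ exists when $\dot\mu(h_0)\dot\mu(\chi_2)\neq0$. The two closures then have the same values and first derivatives, so the criterion of Sec.~\ref{sec:jac} holds. It extends to every $\dot\mu$ by continuity.

This family does contain closures. Take $j=1$, a bag of positive height and width, and streams of densities $\rho_1,\rho_2>0$ at $u_1(\xi)\neq u_2(\xi)$, with $\rho_1u_1'\ne\rho_2u_2'$. Suppose $\rd\av\theta=0$ with $\theta\in R_2$. Varying $\rho_1,\rho_2,\xi$ shows that $p-y$ divides $\theta$. Varying $y$ gives $\theta\propto(p-y)^2$, and varying $p_0$ gives $\theta=0$. So the retained moments are coordinates. Generically $g$ is nondegenerate and $\hat u$ has the moving eigenvalues $u_i(\xi)$, so this closure is neither of type A nor of type B.

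\subsection{The case $\Ub=0$}
\label{sec:deg}

Let $u_1,u_2$ be the roots of $\Omega$, and set $\eta_1=u-u_2$, $\eta_2=u-u_1$ and $\Delta=u_1-u_2=\eta_1-\eta_2$. Since $\av\cdot$ vanishes on $\Omega R_1$, on $R_3$ it has the form
$$
\av\theta=\sum_{i=1,2}\rho_i\Big(\theta+\frac{t_i}2\theta_{pp}\Big)(u_i,v_i)+\frac Q6\theta_{ppp},
$$
with $\rho_i>0$ and $\rho_1t_1+\rho_2t_2>0$. Let $l=p-y(u)$, with $y$ affine, vanish at both points $(u_i,v_i)$. Define
$$
s_i=t_i/\rho_i^2,\qquad\sa_i=\rho_i\,\rd u_i,\qquad\sB_i=\rho_i^3\,\rd s_i,\qquad\gamma_i=\eta_i(l^2-3t_i).
$$
Computing $\rd\av\theta$ gives the following identities in $\cA$:
\begin{gather}
\eta_i\Omega=\Delta^2\sa_i,\qquad\Omega=\Delta(\sa_1-\sa_2),\qquad l\Omega=0,\label{eq:d1}\\
\gamma_1=(t_2-3t_1)\sa_2-2t_1\sa_1+\Delta\sB_1,\qquad
\gamma_2=(t_1-3t_2)\sa_1-2t_2\sa_2-\Delta\sB_2.\label{eq:d2}
\end{gather}
From $l\Omega=0$ we also have
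\begin{equation}
\eta_1\gamma_2=-3t_2\Omega,\qquad\eta_2\gamma_1=-3t_1\Omega.\label{eq:d3}
\end{equation}

The ideal $\Omega\cA$ lies in the kernel of $g$. It therefore has dimension one or two, and it is spanned by $\sa_1,\sa_2$. The quotient $\cA/\Omega\cA$ is a product of two algebras generated by $l$, on which $u=u_1$ and $u=u_2$. On the $i$th factor, $\tau$ takes the values $0,\rho_i,0,3\rho_it_i$ on $1,l,l^2,l^3$. So each factor has dimension at least two. If the $i$th has dimension two, then $l^2=3t_i$ there and $\gamma_i\in\Omega\cA$.

Suppose first that $\dim\Omega\cA=2$. Both factors then have dimension two, and Eq.~(\ref{eq:d2}) shows that $s_i=s_i(u_1,u_2)$. Hence $(u_i,\rho_i,v_i)$ are coordinates. Put $s_{ik}=\partial s_i/\partial u_k$ and $b_{ik}=\rho_i^3s_{ik}/\rho_k$. By Eqs.~(\ref{eq:d1})--(\ref{eq:d3}), $\Omega$ is annihilated by
\begin{align*}
&(t_1-\Delta b_{21})\eta_1^2-(8t_2+\Delta b_{22})\eta_1\eta_2+3t_2\eta_2^2,\\
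&3t_1\eta_1^2-(8t_1-\Delta b_{11})\eta_1\eta_2+(t_2+\Delta b_{12})\eta_2^2.
\end{align*}
These quadratics in $u$ are proportional, because $\Omega$ and $u\Omega$ are independent. In particular $(t_1-\Delta b_{21})(t_2+\Delta b_{12})=9t_1t_2$. Separating the powers of $\rho_1/\rho_2$ gives
$$
s_1s_{12}=s_2s_{21}=0,\qquad8s_1s_2=-\Delta^2s_{12}s_{21},
$$
so $s_1s_2=0$. The $s_i$ do not both vanish, so we may assume that locally $s_1\ne0$ and $s_2=s_{12}=0$. Proportionality now requires $(u_1-u_2)s_{11}=8s_1$. Differentiating in $u_2$ gives $s_{11}=0$, hence $s_1=0$, a contradiction.

Therefore $\Omega\cA=\RR\Omega$, and one factor, say the second, has dimension two. Then $\rd u_1,\rd u_2,\rd s_2$ are multiples of $\Omega$, not all zero. So $u_1,u_2,s_2$ are functions of one variable $\xi$, and $(\xi,s_1,\rho_i,v_i)$ are coordinates. Identifying $\sa_i$ and $\sB_2$ with their coefficients on $\rd\xi$, the first relation in Eq.~(\ref{eq:d3}) becomes
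$$
\sa_1\big[(t_1-3t_2)\sa_1-2t_2\sa_2-\Delta\sB_2\big]=-3t_2(\sa_1-\sa_2)^2.
$$
Only $t_1$ depends on $s_1$. It follows that $\sa_1=0$, and then $t_2=0$. Thus $u_1=\alpha$ is constant and the second stream is cold.

It remains to find $Q$. Put $M=\rho_1t_1$. The annihilator of $\eta_2$ in $\cA$ has dimension three, and by Eqs.~(\ref{eq:d1}) and (\ref{eq:d2}) it has the basis
$$
\eta_1^2=\Delta^2\rd\rho_1,\qquad\eta_1l=\Delta\rho_1\rd v_1,\qquad l^2=\rd M.
$$
It also contains $l^3=\rd Q+3M\rd v_1$. Hence $Q=Q(\rho_1,v_1,M)$ and
$$
l^3=Q_{\rho_1}\frac{\eta_1^2}{\Delta^2}+(Q_{v_1}+3M)\frac{\eta_1l}{\Delta\rho_1}+Q_Ml^2.
$$
Applying $\tau$ gives $Q_{v_1}=0$. Multiplying by $l$ and applying $\tau$ gives $4Q=\rho_1Q_{\rho_1}+3MQ_M$. The closure is of type B.

\subsection{The case $\Ub\neq0$}
\label{sec:nondeg}

We now identify a tangent vector with the element $X\in\cA$ such that $\partial_X\av\theta=\tau(X\theta)$ for fixed $\theta\in R_3$. By the theorem of Dubrovin and Novikov~\cite{DN83}, a Poisson bracket of the form~(\ref{eq:br}) with nondegenerate $g$ has constant coefficients in suitable local coordinates. Let $\nabla$ be the ordinary derivative in these coordinates. Comparing with Eq.~(\ref{eq:br}), we obtain
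\begin{equation}
\nabla_X\varphi=\varphi_pX\quad\text{for fixed }\varphi\in R_2.\label{eq:nab}
\end{equation}
So $1,u,u^2$ are constant vectors, and $\hat u,\hat p$ are the Hessians of $\av{up}$ and $\av{p^2}/2$. For $\ell$ in the span of $u,p$, the tensor
$$
k^\ell(X,\varphi,\psi)=g\big((\nabla_X\hat\ell)\varphi,\psi\big)-\ell_p\,\tau(X\varphi\psi)
$$
is therefore totally symmetric. It vanishes for $\varphi\in R_1$, as we see by applying Eq.~(\ref{eq:nab}) to $\ell\varphi$.

Suppose that $k^u=k^p=0$. Then Eq.~(\ref{eq:nab}) extends to the class of every polynomial, so $\nabla_X$ is a derivation of the product. The product, $\tau$ and $u$ are constant in flat coordinates, and $\nabla_Xp=X$ shows that $p\in\cA$ is itself such a coordinate system. Equation~(\ref{eq:A}) holds by the definition of $\tau$. \emph{The closure is then of type A.}

We now assume that $(k^u,k^p)\ne0$. Differentiating $\hat u\hat p=\hat p\hat u$ gives
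\begin{equation}
k^u(X,p\varphi,\psi)-k^p(X,u\varphi,\psi)=k^u(X,\varphi,p\psi)-k^p(X,\varphi,u\psi).\label{eq:kk}
\end{equation}
The right side vanishes for $\varphi\in R_1$. Hence $k^\ell(\ell_1\ell_2,\ell_3\ell_4,\ell_5\ell_6)$ is symmetric in all seven linear forms. For $\varphi\in\cA\simeq R_2$, let $\ev_a(\varphi)$ be its quadratic part evaluated at $(u,p)=(1,a)$. There is then a nonzero linear form $\sigma$ on the polynomials in $a$ of degree at most seven such that
\begin{equation}
k^u=\sigma\big[\ev_a(X)\ev_a(\varphi)\ev_a(\psi)\big],\qquad k^p=\sigma\big[a\,\ev_a(X)\ev_a(\varphi)\ev_a(\psi)\big].\label{eq:sig}
\end{equation}
Define two polynomials of degree at most four,
$$
n_1(a)=\ev_a\big(u(p-au)^2\big),\qquad n_2(a)=\ev_a\big(p(p-au)^2\big).
$$
Take $(\varphi,\psi)=(up,u^2)$, $(p^2,up)$ and $(p^2,u^2)$ in Eq.~(\ref{eq:kk}). We find that $\sigma$ annihilates the products of $n_1$, $an_2$ and $n_2+an_1$ with all quadratics. It therefore annihilates the products of $n_1$ and $n_2$ with all cubics.

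A common root $a$ of $n_1,n_2$, possibly complex, has a geometric meaning. Put $b=\ev_a((p-au)u^2)$ and $l=p-au-b$. Then $\ev_a(l\varphi)=0$ for $\varphi=1,u,u^2$ and for $\varphi\in(p-au)R_1$, so $\ev_a$ vanishes on $l\cA$. The forms $\varphi\mapsto\ev_a(u^n\varphi)$, $n=0,1,2$, are independent and all vanish there. Hence
\begin{equation}
l\cA=lR_1,\qquad\dim\cA/l\cA=3.\label{eq:tri}
\end{equation}
We call $l$ a \emph{trisecant}: it passes through three of the six zeros of $I$, counted with multiplicity. We need two further facts.

First, a multiple common root has $\dim l^2\cA=1$. Indeed, $n_1$ and $n_2$ are unchanged when $p-au$ is replaced by $p-au-b$. Differentiating them at fixed $b$ shows that $\partial_a\ev_a$ vanishes on $l^2R_1=l^2\cA$. Its kernel in $lR_1$ is spanned by $l$ and $l^2$. An ideal inside this plane cannot contain $l$, by Eq.~(\ref{eq:tri}).

Second, there is no common root at infinity, that is, $n_1$ or $n_2$ has degree four. Otherwise the argument for Eq.~(\ref{eq:tri}), with $u$ and $p$ exchanged, would give a three-dimensional eigenspace of $\hat u$. This is excluded by Eq.~(\ref{eq:iso}), as follows. If $\kappa=\tau(u^5)\neq0$, the Gram matrix of $1,\dots,u^5$ is invertible, so $u$ generates $\cA$ and the eigenspaces are lines. If $\kappa=0$, the span $\Lambda$ of $1,u,u^2$ satisfies $u^3\in\Lambda^\perp=\Lambda$. Then $\hat u$ is cyclic on $\Lambda$ and on its dual $\cA/\Lambda$, so its eigenspaces have dimension at most two.

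Let $D=\gcd(n_1,n_2)$. Two coprime binary forms of degree $d$ generate all forms of degree at least $2d-1$. Applying this to $n_1/D$ and $n_2/D$, we conclude that
\begin{equation}
\sigma\ \text{annihilates all multiples of }D\text{ of degree at most seven.}\label{eq:D}
\end{equation}
In particular $1\le\deg D\le4$.

We can now exclude $\kappa\equiv0$. In that case $k^u(X,u^2,u^2)=\partial_X\kappa=0$, so $\sigma$ annihilates $1,a,a^2$. For each eigenvalue $u_0$, the algebra $\cA/(u-u_0)$ has dimension at most two and is spanned by $1,p$. Nakayama's lemma gives $\cA=\Lambda+\Lambda p$, so $[u^2p]$ contains a term in $p^2$. Since $\ev_a(u^3)$ is independent of $a$, the polynomial $n_1=\ev_a(up^2)-2a\,\ev_a(u^2p)+a^2\ev_a(u^3)$ has degree exactly three. Then $\deg D\le3$, and Eq.~(\ref{eq:D}) gives $\sigma=0$, a contradiction.

\subsection{Closures with a trisecant}
\label{sec:sing}

We are left with $\sigma\ne0$ and $\kappa\ne0$. Here $\cA=\RR[u]/(\chi)$, with $\chi$ monic of degree six, and $\tau(\theta)=\kappa\Res(\theta/\chi)$. Each root $a$ of $D$ gives a trisecant $l=p-y(u)$ and a factorization $\chi=\chi_1\chi_2$ into monic cubics, with
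$$
l\cA=\chi_1\cA,\qquad\ev_a(\theta)=\Res(\theta/\chi_1),\qquad\dim l^2\cA=3-\deg\gcd(\chi_1,\chi_2).
$$
For two distinct trisecants, $\dim\cA/(l,l')\le1$. Their cubics $\chi_1$ therefore have a common factor of degree at most one. There are three possibilities.

\emph{(i) Some trisecant has $\dim l^2\cA=1$.} It is the only one with this property, hence real. Indeed, with a second one, $\cA/(l^2,l'^2)$ would have dimension at least four. It would equal $\mathbb C[l,l']/(l^2,l'^2)$, which is not generated by one element.

Write $ul^2=\alpha l^2$ and $l^3=Ll^2$. Since $L\tau(l^2)=3\av{l^2}>0$, we have $L\neq0$, and $\iota=l^2/L^2$ is an idempotent with $\varepsilon=\tau(\iota)\ne0$. Thus $\cA=\RR\iota\times\cA'$, with $l^2=0$ in $\cA'$. Let $\tau'$ be the part of $\tau$ carried by $\cA'$, and put $\mu(\theta)=\tau'(l\theta)$. This is a Frobenius form on $\RR[u]/(\chi_*)$, where $\chi_*=\chi_2/(u-\alpha)$ and $\chi_*(\alpha)\ne0$. The identity $\av\theta=\tau(\int_y^p\theta\,\rd s)$ gives
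\begin{equation}
\av\theta=\varepsilon\int_{y(\alpha)}^{y(\alpha)+L}\theta(\alpha,s)\,\rd s+\mu\big(\theta(u,y(u))\big).\label{eq:C1}
\end{equation}

Let $\theta$ be a cubic in $u$ and $l$ with fixed coefficients. Including the motion of $l$, we have
\begin{equation}
\partial_X\av\theta=\tau(\tilde X\theta),\qquad\tilde X=X-\partial_Xy.\label{eq:mov}
\end{equation}
Thus $\partial_X\av{ul^2}=\alpha\,\partial_X\av{l^2}$, while $\av{ul^2}=\alpha\av{l^2}$, so $\alpha$ is constant. Likewise $\partial_X\av{l^3}=L\,\partial_X\av{l^2}$, with $\av{l^2}=\varepsilon L^3/3$ and $\av{l^3}=\varepsilon L^4/4$, so $\varepsilon$ is constant.

Taking $\theta=l^2$ in Eq.~(\ref{eq:mov}) now gives $\varepsilon\partial_XL=\tau(\iota\tilde X)$. Taking $\theta=l,ul$ then shows that $\tilde X$ is orthogonal to $l\cA'$. Taking $\theta=\theta(u)$ gives $(\partial_X\mu)(\theta)=\tau'(\tilde X\theta)$. Differentiating $\mu(u^n\chi_*)=0$, we obtain
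$$
\mu(u^n\partial_X\chi_*)=-\tau'(\tilde Xu^n\chi_*),\qquad n=0,1.
$$
The space $\chi_*\cA'$ has dimension three and contains the plane $l\cA'$. The two right sides are therefore linearly dependent forms in $X$, and they determine $\partial_X\chi_*$. So the map from states to $\chi_*$ has rank at most one. The rank is not zero, since Eq.~(\ref{eq:C1}) has only five other variables. Hence $\chi_*$ runs along a curve, and \emph{the closure is of type C with $j=1$}.

In the remaining cases $\deg\gcd(\chi_1,\chi_2)\le1$ for every trisecant, and $D$ has simple roots $a_i$. We write $\ev_i$, $l_i$ and $\chi_{1i}$ for the associated objects. By Eq.~(\ref{eq:D}), $\sigma$ is a combination of the evaluations at the $a_i$, with coefficients $\sigma_i$.

\emph{(ii) $D$ has at most three roots.} Consider $\nu(\lambda)=\tau((\lambda-u)^{-1})=\kappa/\chi(\lambda)$. Since the vector $1$ is constant,
\begin{equation}
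\partial_X\nu=k^u\big(X,(\lambda-u)^{-1},(\lambda-u)^{-1}\big)=\sum_i\frac{\sigma_i\,\ev_i(X)}{\chi_{1i}(\lambda)^2}.\label{eq:nu}
\end{equation}
Fix one root $a_i$. The forms $\ev_k$ are independent, so we can choose $X$ with $\ev_k(X)=\delta_{ik}$. Differentiating $\av{\chi_2}=\tau(l\chi_2)=0$ gives $\av{\partial_X\chi_2}=-\tau(X\chi_2)=-\kappa$. Hence some root $\xi$ of $\chi_2$ moves along $X$.

The multiplicities of $\chi$ are constant, so $\xi$ is a simple pole of $\partial_X\log\nu=\sigma_i\chi_2/(\kappa\chi_1)$. Since $\deg\gcd(\chi_1,\chi_2)\le1$, this forces
$$
\chi_1=(u-\xi)^2(u-u_*),\qquad\chi_2=(u-\xi)\chi_0,
$$
with $u_*\ne\xi$ and $\chi_0$ coprime to $\chi_1$. Thus $\xi$ is the only triple root of $\chi$, and $(u-\xi)^2$ divides every $\chi_{1i}$. There is consequently a single trisecant, and it is real.

By Eq.~(\ref{eq:nu}), the polar part of $\nu$ at the roots of $\chi_0$ is constant. So $\chi_0$ is constant, and so is the part $\tau_0$ of $\tau$ carried by the factor $\RR[u]/(\chi_0)$. In the complementary factor, $(u-\xi)l=l^2=0$. The identity $\av\theta=\tau(\int_y^p\theta\,\rd s)$ becomes Eq.~(\ref{eq:C}) with $\chi_\xi=u-\xi$. \emph{The closure is of type C with $j=2$.}

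\emph{(iii) $D$ has four roots.} We show that this cannot happen on an open set. Two cubics $\chi_{1i},\chi_{1j}$ are not coprime, since otherwise $l_il_j\in I\cap R_2$. They thus share exactly one root $u_{ij}$. No three share a root, since their least common multiple would have degree seven. So the $u_{ij}$ are the six distinct roots of $\chi$, and the zeros $(u_{ij},p_{ij})$ of $I$ are the intersection points of four lines.

Let $\{i,j,k,n\}=\{1,2,3,4\}$ and $c_{ij}=1/\chi_{1i}'(u_{ij})$. The weights of the point $(u_{ij},p_{ij})$ in $\ev_i$ and in $\tau$ are $c_{ij}$ and $\varepsilon_{ij}=\kappa c_{ij}c_{ji}/(u_{ij}-u_{kn})$. First-order perturbation of the eigenvalues of $\hat u$ and $\hat p$, using Eq.~(\ref{eq:sig}), gives
$$
\partial_Xp_{ij}-a_i\partial_Xu_{ij}=X(u_{ij},p_{ij})+\sigma_j(a_j-a_i)\frac{c_{ji}^2}{\varepsilon_{ij}}\,\ev_j(X).
$$
The three points stay on $l_i$, so the left side is an affine function of $u_{ij}$. Its sum over $j$ with weights $c_{ij}$ vanishes:
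$$
\kappa\,\ev_i+\sum_{j\ne i}\sigma_j(a_j-a_i)c_{ji}(u_{ij}-u_{kn})\,\ev_j=0.
$$
Up to a factor, the only relation among the four $\ev_j$ is $\sum_jr_j\ev_j=0$, with $r_j=1/\prod_{k\ne j}(a_j-a_k)$. Hence $r_i(a_4-a_i)c_{4i}(u_{i4}-u_{kn})$ has the same value for $i=1,2,3$.

Put $x_i=u_{i4}$ and $\alpha_i=a_i-a_4$, and let $(i,k,n)$ be a cyclic permutation of $(1,2,3)$. Then $u_{kn}=(\alpha_kx_k-\alpha_nx_n)/(\alpha_k-\alpha_n)$, and this common value equals
$$
\frac{\beta_k+\beta_n}{(\alpha_i-\alpha_k)(\alpha_i-\alpha_n)(\alpha_k-\alpha_n)},\qquad\beta_i=\frac{\alpha_i}{x_k-x_n}.
$$
The denominator is cyclically invariant, so $\beta_1=\beta_2=\beta_3$ and $\alpha_1+\alpha_2+\alpha_3=0$. Thus $a_4$ is the mean of the four roots. The same holds for the other three roots, which is impossible because they are distinct.

\subsection{Moments of higher order}
\label{sec:N}

Suppose that all moments of order at most $N\geq3$ are retained. The bracket~(\ref{eq:br}) then requires a closure up to order $2N-1$. Section~\ref{sec:jac} applies with $R_1,R_2,R_3,R_4$ replaced by $R_{N-1},R_N,R_{2N-1},R_{2N}$. Here $\hat\ell=\ell(\hat u,\hat p)$, because both operators commute with $\hat u,\hat p$ and agree on $1$. Equation~(\ref{eq:A}) thus gives a Hamiltonian closure when
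\begin{equation}
\dim\cA=\tfrac12(N+1)(N+2),\qquad\tau(u^n)=0\quad(0\le n\le2N).\label{eq:N}
\end{equation}

Conversely, let $g$ be nondegenerate, and let $\ell,\ell'$ be linear forms. Equation~(\ref{eq:nab}) now holds for cubics, so $\hat\ell\hat\ell'$ is a Hessian. Hence $k^\ell(X,\ell'\varphi,\psi)+k^{\ell'}(X,\varphi,\ell\psi)$ is symmetric in $X$ and $\varphi$. This means $k^\ell(X,\ell'\varphi,\psi)=k^\ell(\ell'X,\varphi,\psi)$. Iterating gives $k^\ell(X,\varphi,\psi)=k^\ell(\varphi X,1,\psi)=0$, so the closure is of type A.

Such closures exist for every $N$ with $f\ge0$. Take $N+1$ lines $u={\rm const}$, carrying $N+1,N,\dots,4$ and then $2,2,2$ points, the last six not on a conic. On each line, let $f$ be a nonnegative step function of compact support that jumps exactly at these points. Let $\cA$ be the algebra of functions on the points, with minus the jumps as the weights of $\tau$. A polynomial of $R_N$ vanishing at all the points is divisible by the equations of the first $N-2$ lines, and the remaining conic is zero. So the retained moments are coordinates.

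\section{Hamiltonian warm-fluid models: classification, equations of motion and linear stability}
\label{sec:mod}

Sections~\ref{sec:fam}--\ref{sec:N} prove the following result.

\begin{quote}
\emph{The closures~(\ref{eq:A}), (\ref{eq:B}) and (\ref{eq:C}) are Hamiltonian. Conversely, every smooth Hamiltonian closure of the third-order moments, on an open set of states satisfying Eq.~(\ref{eq:pos}), coincides with one of them near each point of an open dense subset. It is of type B where $\Ub$ vanishes identically, and of type A or C where $\Ub\neq0$. When the moments up to order $N\ge3$ are retained, the Hamiltonian closures with nondegenerate $g$ are locally exactly those given by Eqs.~(\ref{eq:A}) and (\ref{eq:N}).}
\end{quote}

\emph{Remark: Dependence on the vector potential --} Suppose that the centered third-order moments depend only on $\rho$, the kinetic fluid momenta, the pressure tensor, ${\bf E}$ and $B_y$. A Hamiltonian closure cannot depend on $A_x$ at fixed $\Pi_x$, so it would be invariant under translations of $u$. These translations shift the spectrum of $\hat u$. In all three families, however, $\hat u$ has an eigenvalue that does not depend on the state. Hence no such closure is Hamiltonian, and the dependence on $A_x$ observed in Ref.~\onlinecite{CS21} cannot be avoided.

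Up to transposition, the flux Jacobian of the fluid equations is $(\hat p-qA_z/c)/m$. We call a closure \emph{strongly hyperbolic} if this matrix is diagonalizable with real eigenvalues at every state. By Eq.~(\ref{eq:IB}), family B always has a Jordan block.

For $\Ub\neq0$, moving in the direction $X=u$ keeps $\hat u$ fixed and changes $\hat p$ into $\hat p+t\hat u$, since $k^\ell(u,\cdot,\cdot)=0$. Strong hyperbolicity thus makes both commuting operators diagonalizable over the reals, so $\cA=\RR^6$. This excludes cases (i) and (ii), where $\chi$ has a multiple root. Near a generic state, the strongly hyperbolic Hamiltonian closures are therefore exactly
\begin{equation}
\av{u^np^k}=\sum_{i=1}^6\varepsilon_iu_i^n\frac{p_i^{k+1}}{k+1},\qquad\sum_{i=1}^6\varepsilon_iu_i^n=0\quad(0\le n\le4),\label{eq:hyp}
\end{equation}
with constants $u_i$ and $\varepsilon_i\ne0$, where the six points $(u_i,p_i)$ are not on a conic.

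The constraints are a Vandermonde system with two kinds of solutions. If the $u_i$ are distinct, then
$$
\varepsilon_i=\kappa\Big/\prod_{j\ne i}(u_i-u_j),
$$
which is a seven-parameter family. Otherwise the $\varepsilon_i$ sum to zero over each value of $u$. At least three values are needed, so the points form three pairs. This is a multi-stream model~\cite{I11} with three streams, each a single waterbag. It is a limit of the first kind as $\kappa\to0$, so both kinds contain states satisfying Eq.~(\ref{eq:pos}).

In the variables $p_i$, the fluid bracket is $\sum_i\varepsilon_i^{-1}\int\rd z\,(\partial_zF_{p_i})G_{p_i}$, as the chain rule and Eq.~(\ref{eq:br}) confirm. It has the six Casimir invariants $\int\rd z\,p_i$. With $w_i=p_i-qA_z/c$, the Hamiltonian of Sec.~\ref{sec:ham} gives
\begin{gather}
\partial_tw_i+\frac{w_i}m\partial_zw_i=qE_z+\frac q{mc}\Big(u_i-\frac qcA_x\Big)B_y,\label{eq:mot}\\
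j_x=\frac qm\sum_i\varepsilon_i\Big(u_i-\frac qcA_x\Big)w_i,\qquad j_z=\frac q{2m}\sum_i\varepsilon_iw_i^2.\nonumber
\end{gather}
Together with the field equations, this is a symmetric hyperbolic system for $(w_i,{\bf E},B_y,A_x)$ with polynomial coefficients. It is therefore locally well posed for periodic data in $H^s$, $s>3/2$~\cite{Kato75}.

Finally, we linearize Eq.~(\ref{eq:mot}) around three uniform waterbags centered at $p=0$, with a neutralizing background and no fields. The bags are placed at $u=0$ and $u=\pm\sqrt{3mT_x}$. The central one has density $2\rho_0/3$ and half-width $2\sqrt{mT_z}$. Each outer one has density $\rho_0/6$ and half-width $\sqrt{mT_z}$. The temperatures are then $T_x$ and $T_z$. At this equilibrium the six points lie on a conic, so the moments cease to be coordinates. The bracket and the equations remain smooth in the variables $w_i$, which we use.

For perturbations proportional to $\exp({\rm i}kz-{\rm i}\omega t)$,
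$$
(\omega-kw_i/m)\,\delta w_i={\rm i}q\,\delta E_z-\frac{kqu_i}{mc}\,\delta A_x.
$$
The symmetry $u\to-u$ decouples the two polarizations. With $\omega_p^2=4\pi\rho_0q^2/m$, the longitudinal modes with $\omega\neq0$ satisfy
$$
1=\frac{2\omega_p^2/3}{\omega^2-4k^2T_z/m}+\frac{\omega_p^2/3}{\omega^2-k^2T_z/m}
$$
and are stable. The transverse modes satisfy
\begin{equation}
(\omega^2-c^2k^2-\omega_p^2)\Big(\omega^2-\frac{k^2T_z}m\Big)=\omega_p^2\frac{k^2T_x}m.\label{eq:disp}
\end{equation}
Both roots $\omega^2$ are real. One is negative, giving a purely growing mode, exactly when
$$
0<c^2k^2<\omega_p^2\Big(\frac{T_x}{T_z}-1\Big).
$$
This is the unstable band of the kinetic bi-Maxwellian plasma~\cite{W59}, for every value of the anisotropy. Equation~(\ref{eq:disp}) is known from the pressure-tensor model without heat flux~\cite{B02,S16}. Here it comes from a model that satisfies the Jacobi identity.

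\section{Conclusion}

The Jacobi identity for the six-moment 1.5D bracket is equivalent to a condition on two commuting flux Jacobians, and we have found all its solutions near generic states. The family of Chandre and Shadwick exhausts the degenerate brackets. The nondegenerate ones come from Frobenius algebras and their envelopes, and the envelopes disappear at higher order. The strongly hyperbolic closures are given by Eq.~(\ref{eq:hyp}), and one of them has the kinetic Weibel threshold.

The classification is local and does not describe how different closures might join along the exceptional set. Degenerate brackets with $N\ge3$, and closures that depend on gradients of the moments, are not covered.

\begin{thebibliography}{99}
\bibitem{GC12} L. de Guillebon and C. Chandre, Phys. Lett. A \textbf{376}, 3172 (2012).
\bibitem{CS21} C. Chandre and B. A. Shadwick, ``Hamiltonian fluid reduction of the 1.5D Vlasov--Maxwell equations,'' arXiv:2105.03194 (2021).
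\bibitem{P14} M. Perin, C. Chandre, P. J. Morrison, and E. Tassi, ``Higher order Hamiltonian fluid reduction of Vlasov equation,'' arXiv:1403.2614 (2014).
\bibitem{P15} M. Perin, C. Chandre, P. J. Morrison, and E. Tassi, ``Hamiltonian closures for fluid models with four moments by dimensional analysis,'' arXiv:1502.04639 (2015).
\bibitem{CS22} C. Chandre and B. A. Shadwick, ``Four-field Hamiltonian fluid closures of the one-dimensional Vlasov--Poisson equation,'' arXiv:2206.06850 (2022).
\bibitem{P15wb} M. Perin, C. Chandre, P. J. Morrison, and E. Tassi, ``Hamiltonian fluid closures of the Vlasov--Amp\`ere equations: from water-bags to $N$ moment models,'' arXiv:1507.02590 (2015).
\bibitem{OC26} R. Oufar and C. Chandre, ``Hamiltonian hydrodynamic reductions of one-dimensional Vlasov equations,'' arXiv:2601.13746 (2026).
\bibitem{DN83} B. A. Dubrovin and S. P. Novikov, Sov. Math. Dokl. \textbf{27}, 665 (1983).
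\bibitem{Burby23} J. W. Burby, ``Variable-moment fluid closures with Hamiltonian structure,'' arXiv:2308.02733 (2023).
\bibitem{I11} A. Inglebert \emph{et al.}, EPL \textbf{95}, 45002 (2011).
\bibitem{G17} A. Ghizzo, M. Sarrat, and D. Del Sarto, J. Plasma Phys. \textbf{83}, 705830101 (2017).
\bibitem{M80} P. J. Morrison, Phys. Lett. A \textbf{80}, 383 (1980).
\bibitem{MW82} J. E. Marsden and A. Weinstein, Physica D \textbf{4}, 394 (1982).
\bibitem{M82} P. J. Morrison, AIP Conf. Proc. \textbf{88}, 13 (1982).
\bibitem{Mou99} B. Mourrain, ``A new criterion for normal form algorithms,'' Lect. Notes Comput. Sci. \textbf{1719}, 430 (1999).
\bibitem{BN85} A. A. Balinskii and S. P. Novikov, Sov. Math. Dokl. \textbf{32}, 228 (1985).
\bibitem{Kato75} T. Kato, Arch. Ration. Mech. Anal. \textbf{58}, 181 (1975).
\bibitem{W59} E. S. Weibel, Phys. Rev. Lett. \textbf{2}, 83 (1959).
\bibitem{B02} B. Basu, Phys. Plasmas \textbf{9}, 5131 (2002).
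\bibitem{S16} M. Sarrat, D. Del Sarto, and A. Ghizzo, EPL \textbf{115}, 45001 (2016).
\end{thebibliography}

\end{document}
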